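# A short proof of Menne's differentiation theorem for varifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menne extended the Calderón–Zygmund principle "big O implies little o almost everywhere" to measures on varifolds, with a sharp range of exponents. His proof uses the isoperimetric inequality and a structure theorem for the set where the density ratio is small. We prove the theorem in full generality, including the endpoint exponent, without either. The only tools are the elementary monotonicity inequality, Besicovitch's covering theorem and the classical density theorem for Radon measures.

## 1. Introduction

### The theorem

Measures are outer measures, $B(x,t)$ is the closed ball of radius $t>0$, and $\omega_n$ is the volume of the unit ball of $\mathbb R^n$.

Throughout, $m,n\ge1$ are integers, $1\le p\le n$, and $U\subset\mathbb R^{n+m}$ is open. We fix a rectifiable $n$-varifold $\mu$ in $U$, identified with its weight measure. Its first variation is $\delta\mu(\eta)=\int\operatorname{div}_\mu\eta\,d\mu$. We assume:

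* The total variation $\sigma=\|\delta\mu\|$ is a Radon measure.
* If $p>1$, then $\delta\mu(\eta)=-\int H\cdot\eta\,d\mu$ for some $H\in L^p_{\rm loc}(\mu,\mathbb R^{n+m})$.
* $\mu$-almost every point belongs to
$$G=\Big\{x\in U:\ \lim_{t\downarrow0}\frac{\mu(B(x,t))}{\omega_nt^n}\ge1\Big\}.$$

The last condition holds for every integral varifold. Put $\psi=\sigma$ if $p=1$, and $\psi=|H|^p\mu$ if $p>1$.

**Theorem** (Menne [Men, Theorem 3.1]). *Let $\nu$ be a measure on $U$ with $\nu(U\setminus\operatorname{spt}\mu)=0$, let $A$ be a $\mu$-measurable set with $\nu(A)=0$, and let $1\le q<\infty$. If $p<n$, suppose also that for some $1\le r\le\infty$ and some nonnegative $f\in L^r_{\rm loc}(\mu)$,*
$$\nu=f\mu\qquad\text{and}\qquad q\le q_0:=1+\Big(1-\frac1r\Big)\frac p{n-p}.$$
*Then, for $\mathcal H^n$-almost every $a\in A$,*
$$\limsup_{s\downarrow0}\ s^{-nq}\,\nu(B(a,s))\quad\text{equals either $0$ or $\infty$.}$$

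The exceptional set is $\mathcal H^n$-null, not merely $\mu$-null. When $p=n$, the measure $\nu$ need not be Borel or locally finite. The bound on $q$ is sharp [Men, 3.4]. (Numbering in [Men] follows the arXiv version of August 2008.)

### Previous work

The case of Lebesgue measure is due to Calderón and Zygmund [CZ, Theorem 10(ii)]. A version with $q=1$ under a doubling condition is in Federer [Fed, 2.9.17]. Kolasiński and Menne [KM, 4.2] later adapted Menne's theorem to rates that are not powers. The simplest earlier proof of the theorem that I know is Menne's, which has four layers:

1. The isoperimetric inequality for varifolds of Allard [All, 7.1] and Michael–Simon [MS].
2. A lower mass bound deduced from it [Men, 2.5], in the manner of [All, 8.3].
3. A structure theorem [Men, 2.9], proved by a stopping-time and covering argument. At almost every point, it shows that the "bad" set where the hypothesis of layer 2 fails has mass $o(s^{n^2/(n-p)})$ in balls of radius $s$.
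4. A further covering argument for the complement of the bad set, followed by a separate treatment of the points where $\mu$ has density zero.

### What is new

The contribution of this note is the proof. It rests on two simplifications.

**One estimate replaces layers 3 and 4.** For $p<n$, combine mass, curvature and $f^r\mu$ into one measure $\lambda$. Balls of large mass and balls of large curvature then satisfy the same inequality, $\nu(B)\le C\lambda(B)^q$, so no bad set has to be defined or estimated. For $p=n$ one simply takes $\lambda=\mu$. A single covering gives
$$\nu(B(a,s))\le C\,\lambda\big(B(a,2s)\setminus S\big)^q$$
at *every* point $a$ of the set $S\subset A$ on which the big-O bound is uniform. Points of density zero need no separate treatment.

**A direct argument replaces layers 1 and 2.** We obtain the alternative "large mass or large curvature" in a few lines, by applying monotonicity at a single doubling scale.

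Some ingredients are borrowed. Up to constants, the conclusion of our Lemma is known; see [All, 8.3] and [Men, 2.5], and compare [Top, Lemma 1.2]. Combining monotonicity with a covering is the idea behind Allard's proof of the isoperimetric inequality. Covering by balls whose radius is half the distance to a compact set is taken from [Fed, 2.9.17] and [Men]. No result of [Men] is used.

## 2. Three standard facts

The earlier proof also relies on all three facts. Their short proofs are recalled in the appendix.

**(M) Monotonicity** [All, 5.1]. *If $y\in G$, $B(y,t)\subset U$, and $t\,\sigma(B(y,\rho))\le\mu(B(y,\rho))$ for all $0<\rho\le t$, then $\mu(B(y,t))\ge\omega_nt^n/e$.*

**(B) Besicovitch's theorem, in summed form** [Fed, 2.8.14]. *There is $N=N(n+m)$ with the following property. Let $\alpha$ be any measure on $U$, $\beta$ a Radon measure on $U$, $W\subset U$ a bounded Borel set, and $k\ge1$. If $\alpha$-almost every point of a set $E$ is the centre of a ball $B\subset W$ with $\alpha(B)\le C\beta(B)^k$, then $\alpha(E)\le NC\beta(W)^k$.*

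**(D) Density theorem** [Fed, 2.10.19(4)]. *If $\lambda$ is a Radon measure on $U$ and $S$ is $\lambda$-measurable, then $\lambda(B(a,s)\setminus S)=o(s^n)$ as $s\downarrow0$, for $\mathcal H^n$-almost every $a\in S$.*

## 3. The proof

Put $c=2^{-n}\omega_n/3$ and $\Gamma=(2^{n-1}Nc^{-1/n})^p$.

**Lemma.** *If $x\in G$, $B(x,R)\subset U$ and $\mu(B(x,R))<cR^n$, then some ball $B\subset B(x,R)$ centred at $x$ satisfies*
$$\mu(B)^{1-p/n}\le\Gamma\,\psi(B).$$

*Proof.* Since $x\in G$ and $c<\omega_n$, there is a first $t$ in the sequence $R/2,R/4,\dots$ with $\mu(B(x,t))\ge ct^n$. The ball $B=B(x,2t)$ then satisfies
$$0<\mu(B)<c(2t)^n=\omega_nt^n/3 .$$
For $y\in G\cap B(x,t)$ we have $B(y,t)\subset B$, so the conclusion of (M) fails. Hence $y$ is the centre of a ball $B'\subset B$ with $\mu(B')<t\,\sigma(B')$. By (B),
$$ct^n\le\mu(B(x,t))\le Nt\,\sigma(B).$$
These two displays and Hölder's inequality give
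$$\mu(B)^{1-1/n}\le c^{1-1/n}(2t)^{n-1}\le\Gamma^{1/p}\sigma(B)\le\big(\Gamma\psi(B)\big)^{1/p}\mu(B)^{1-1/p}.$$
Divide by $\mu(B)^{1-1/p}$ and take $p$-th powers. ∎

*Proof of the Theorem.* Define a Radon measure by
$$\lambda=\mu\quad\text{if }p=n,\qquad\qquad\lambda=\mu+\psi+f^r\mu\quad\text{if }p<n,$$
where the term $f^r\mu$ is omitted if $r=\infty$. If $p<n$, add a $\mu$-null set to $A$ to make it Borel; this preserves $\nu(A)=0$. In both cases $A$ is now $\lambda$-measurable.

The assertion is local, and the atoms of $\lambda+\psi$ form a countable, hence $\mathcal H^n$-null, set. Replacing $U$ by a small open ball about a point that is not an atom, we may assume
$$\lambda(U)\le1,\qquad\Gamma\psi(U)<1,\qquad\text{and}\quad f\in L^r(\mu)\ \text{ if }p<n.$$

**Step 1.** *There is a constant $C_0$ such that, for $\nu$-almost every $x$ and every ball $B(x,R)\subset U$, at least one of the following holds:*

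* **(a)** $\lambda(B(x,R))\ge cR^n$;
* **(b)** *some ball $B\subset B(x,R)$ centred at $x$ satisfies $\nu(B)\le C_0\lambda(B)^q$.*

Suppose $p=n$. The conclusion of the Lemma reads $1\le\Gamma\psi(B)$, which is impossible. So (a) holds whenever $x\in G$. For any $x\in\operatorname{spt}\mu$, apply this to $B(x',R-|x-x'|)\subset B(x,R)$ with $x'\in G$, and let $x'\to x$. Thus (a) holds on all of $\operatorname{spt}\mu$, hence $\nu$-almost everywhere.

Suppose $p<n$. Then $\nu$-almost every $x$ lies in $G$. If (a) fails at such a point, the Lemma gives a ball $B\subset B(x,R)$ centred at $x$ with $\mu(B)\le(\Gamma\lambda(B))^{n/(n-p)}$. Let $M=1$ if $r<\infty$, and $M=\|f\|_{L^\infty(\mu)}$ if $r=\infty$. By Hölder's inequality,
$$\nu(B)\le M\lambda(B)^{1/r}\mu(B)^{1-1/r}\le C_0\,\lambda(B)^{\frac1r+(1-\frac1r)\frac n{n-p}}=C_0\,\lambda(B)^{q_0},$$
with $C_0=M\Gamma^{(1-1/r)n/(n-p)}$. This gives (b), because $\lambda(B)\le1$ and $q\le q_0$.

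**Step 2.** For a positive integer $i$, let $F_i$ be the set of points $a$ such that
$$B(a,s)\subset U\quad\text{and}\quad\nu(B(a,s))\le i\,s^{nq}\qquad\text{for all }0<s<1/i.$$
The set $F_i$ is closed, because $B(a,s)\subset B(a',s+|a-a'|)$. Every point at which the upper limit in the Theorem is finite lies in some $F_i$. So fix $i$ and put $S=A\cap F_i$, a $\lambda$-measurable set. It suffices to show that the upper limit vanishes at $\mathcal H^n$-almost every point of $S$.

Let $a\in S$ and $0<s<1/(2i)$. Let $K$ be any compact set with $a\in K\subset S$, and put $W=B(a,2s)\setminus K$. Given $x\in B(a,s)\setminus K$, choose a point $y\in K$ nearest to $x$ and set $R=|x-y|/2$. Then $0<R\le s/2$ and
$$B(x,R)\subset W\cap B(y,3R).$$
If (a) holds for this ball, then, since $y\in F_i$ and $3R<1/i$,
$$\nu(B(x,R))\le i\,(3R)^{nq}\le i\,(3^n/c)^q\,\lambda(B(x,R))^q.$$
So, whichever of (a) and (b) holds, $\nu$-almost every $x\in B(a,s)\setminus K$ is the centre of a ball $B\subset W$ with
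$$\nu(B)\le C\lambda(B)^q,\qquad C=\max\{C_0,\ i(3^n/c)^q\}.$$
As $\nu(K)\le\nu(A)=0$, fact (B) yields
$$\nu(B(a,s))\le NC\,\lambda\big(B(a,2s)\setminus K\big)^q.$$
The constant does not depend on $K$. Taking the infimum over $K$ and using the inner regularity of $\lambda$, we obtain
$$\nu(B(a,s))\le NC\,\lambda\big(B(a,2s)\setminus S\big)^q\qquad\text{for all }a\in S,\ 0<s<1/(2i).$$
By (D), the right-hand side is $o(s^{nq})$ for $\mathcal H^n$-almost every $a\in S$. ∎

## 4. Two complements

Neither complement is needed for the Theorem.

### The set where the density ratio is small

The introduction of [Men] also states the following estimate, whose exponent is optimal [Men, 1.2]. It notes that integrating the monotonicity formula gives slightly smaller exponents, and obtains the optimal one from the isoperimetric inequality. The estimate follows directly from our Lemma.

**Proposition.** *Let $p<n$. Let $E_i$ be the set of $x\in U$ such that $\mu(U\cap B(x,\rho))<2^{-n}c\rho^n$ for some $0<\rho<1/i$. Then for $\mu$-almost every $a$ there is $i$ such that*
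$$\mu(E_i\cap B(a,s))=o\big(s^{n^2/(n-p)}\big).$$

*Proof.* Let $S_i$ be the closed set of points $y$ with $B(y,\rho)\subset U$ and $\mu(B(y,\rho))\ge c\rho^n$ for all $0<\rho<1/i$. The sets $S_i$ cover $G$.

Let $a\in S_i$, $0<s<1/(2i)$ and $x\in G\cap E_i\cap B(a,s)$. There is $0<R<1/(2i)$ with $\mu(U\cap B(x,2R))<cR^n$. Thus $B(x,R)$ contains no point of $S_i$. In particular $R<|x-a|\le s$, and $B(x,R)\subset B(a,2s)\setminus S_i$. The Lemma applies to $B(x,R)$, and (B) with $k=n/(n-p)$ gives
$$\mu(E_i\cap B(a,s))\le N\big(\Gamma\,\psi(B(a,2s)\setminus S_i)\big)^{n/(n-p)}.$$
Now apply (D) to $\psi$, and recall that $\mathcal H^n$-null sets are $\mu$-null. ∎

### Rates that are not powers

The argument also handles general rates, of the kind considered in [KM, 4.2].

*Let $g:(0,1]\to(0,\infty)$ be nondecreasing. If $p<n$, assume $\liminf_{s\downarrow0}s^{-n(q_0-1)}g(s)>0$. Then the Theorem holds with $s^ng(s)$ in place of $s^{nq}$.*

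*Proof.* Use Step 1, with $q=q_0$ if $p<n$; if $p=n$, only case (a) is needed. In Step 2, define $F_i$ with $s^ng(s)$ in place of $s^{nq}$. Let $a\in S$ satisfy the conclusion of (D). For small $s$ we may restrict the infimum to those $K$ with $\lambda(W)\le c(s/3)^n$.

In case (a) this forces $3R\le s$, so
$$\nu(B(x,R))\le i(3R)^ng(s)\le i(3^n/c)\,g(s)\,\lambda(B(x,R)).$$
In case (b),
$$\nu(B)\le C_0\lambda(W)^{q_0-1}\lambda(B)\le C_1\,g(s)\,\lambda(B),$$
with $C_1$ independent of $K$ and of small $s$. Fact (B) with $k=1$ and inner regularity now give
$$\nu(B(a,s))\le C_2\,g(s)\,\lambda(B(a,2s)\setminus S)=o(s^ng(s)),$$
where $C_2=N\max\{C_1,\,i3^n/c\}$. ∎

## Appendix: proofs of the standard facts

**(M).** Assume $y=0$ and fix $0<\kappa<1$. Let $\phi:[0,\infty)\to[0,1]$ be smooth, nonincreasing, equal to $1$ on $[0,\kappa]$, and supported in $[0,1)$. For $0<\rho\le t$ put
$$I(\rho)=\int\phi(|z|/\rho)\,d\mu(z),\qquad\eta(z)=\phi(|z|/\rho)\,z.$$
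Since $\phi'\le0$, we have $\operatorname{div}_\mu\eta\ge n\phi(|z|/\rho)+(|z|/\rho)\phi'(|z|/\rho)$. Therefore
$$nI(\rho)-\rho I'(\rho)\le\delta\mu(\eta)\le\rho\int\phi(|z|/\rho)\,d\sigma(z)\le\frac\rho t\,I(\rho).$$
The last step uses the hypothesis on balls and the layer-cake formula. So $e^{\rho/t}\rho^{-n}I(\rho)$ is nondecreasing. Comparing $\rho=t$ with $\rho\downarrow0$ gives $e\,t^{-n}\mu(B(0,t))\ge\kappa^n\omega_n$. Let $\kappa\uparrow1$.

**(B).** Besicovitch's theorem selects from the given balls $N$ countable families, each pairwise disjoint, which together cover all the centres. For each family,
$$\sum\alpha(B)\le C\sum\beta(B)^k\le C\Big(\sum\beta(B)\Big)^k\le C\beta(W)^k.$$
Add the $N$ estimates. Only monotonicity and countable subadditivity of $\alpha$ are used.

**(D).** Fix $\tau>0$, and let $E$ be the set of $a\in S$ with $\limsup_{s\downarrow0}s^{-n}\lambda(B(a,s)\setminus S)>\tau$. Given $\varepsilon>0$, choose an open set $O$ with $S\subset O\subset U$ and $\lambda(O\setminus S)<\varepsilon$. Each $a\in E$ is the centre of a ball $B(a,s)\subset O$ with $s<\varepsilon$ and $\tau s^n<\lambda(B(a,s)\setminus S)$. Vitali's covering lemma selects disjoint such balls $B(a_j,s_j)$ with $E\subset\bigcup_jB(a_j,5s_j)$. Then $\sum_js_j^n\le\varepsilon/\tau$. Letting $\varepsilon\downarrow0$ gives $\mathcal H^n(E)=0$. Finally, take $\tau=1,\frac12,\frac13,\dots$.
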